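\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\overline{\otimes}}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
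\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Strip}{\mathbb{S}}
\newcommand{\Hardy}{\mathbb{H}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cross}{Cr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\title{Rigidity of invariant crossing symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correa da Silva, Giorgetti and Lechner related crossing symmetric operators to endomorphisms of a standard subspace, and classified those invariant under an irreducible massive representation of the two-dimensional Poincar\'e group. We strengthen their correspondence for every symmetry group that is normalized by the modular group. The commutators of the symmetries with the modular unitaries turn out to be conserved in each tensor factor separately. The proof rests on a Takesaki-type theorem for common endomorphisms of two standard subspaces. As applications, we determine the invariant crossable and crossing symmetric operators for all positive energy representations of the two-dimensional Poincar\'e group without translation invariant vectors, with arbitrary mass spectrum and multiplicities, and for all unitary representations of the Poincar\'e group in higher dimensions. They are elastic two-body S-matrices in the first case, and internal up to the flip in the second.
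\end{abstract}

\maketitle

\section{Introduction}

A symmetry of a two-particle scattering operator ordinarily gives a conservation law for the pair, such as conservation of total momentum. In integrable quantum field theories much more is true: each particle keeps its own momentum. This elasticity is part of the ansatz in operator-algebraic constructions of such models \cite{LS14,BT15}, and crossing symmetry is imposed on top of it. We show in this article that elasticity is a consequence of crossing symmetry in its modular form, and that this is an instance of a general fact about standard subspaces.

We work in the framework of Correa da Silva, Giorgetti and Lechner \cite{CGL24}. Let $H$ be a standard subspace of a Hilbert space $\Hil$, with Tomita operator $S=J\Delta^{1/2}$. An operator $T\in\B(\Hil\ot\Hil)$ is \emph{$S$-crossable} if some bounded operator $\Cross_S(T)$ satisfies
\begin{equation}\label{eq:cross}
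 \ip{\varphi_1\ot\varphi_2}{\Cross_S(T)(\psi_1\ot\psi_2)}
 =\ip{\varphi_2\ot S^*\psi_2}{T(S\varphi_1\ot\psi_1)}
\end{equation}
for $\varphi_1,\psi_1\in\dom S$ and $\varphi_2,\psi_2\in\dom S^*$. It is \emph{crossing symmetric} if moreover $\Cross_S(T)=T^*$. We write $\CC_S$ and $\Hh$ for these two classes. Given a unitary representation $U$ of a group $G$ on $\Hil$, we call $T$ \emph{$U$-invariant} if it commutes with all $U(g)\ot U(g)$, and we write $\Hh^U$ for the $U$-invariant part of $\Hh$. Such operators are the input for covariant families of twisted Araki--Woods algebras \cite{CL23}.

Two theorems of \cite{CGL24} are our starting point. The first, \cite[Thm.~4.1]{CGL24}, identifies crossing symmetric operators with certain families in
\[
 \CE(H):=\{V\in\B(\Hil):VH\subset H\}.
\]
The second, \cite[Thm.~5.7]{CGL24}, computes $\Hh^U$ for an irreducible massive representation of the two-dimensional Poincar\'e group. The defining representations of the unitary and orthogonal groups are treated there as well, and the determination of $\Hh^U$ in other natural cases is posed as an open question. We are not aware of a later classification. The proof in the Poincar\'e case uses that two particles of equal mass on a line can only keep or exchange their momenta, so that the commutant of $U\ot U$ is very small. This fails for several masses, for massless particles, and in higher dimensions.

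Our main result needs no information on that commutant. Let $F$ be the tensor flip, and assume only that the modular unitaries normalize $U(G)$. Define
\begin{equation}\label{eq:MN}
\begin{aligned}
 \CM&:=\{\Delta^{-it}u\Delta^{it}u^*:u\in U(G),\ t\in\Rl\}',\\
 \CN&:=\CM\cap\{JuJu^*:u\in U(G)\}'.
\end{aligned}
\end{equation}
We prove in Theorem~\ref{thm:main} that
\[
 \bigcap_{g\in G}\CE(U(g)H)=\CE(H)\cap\CN,
 \qquad
 \Hh^U\subset(\CM\vot\CN)F.
\]
No Lie structure, continuity, spectrum condition or irreducibility is required. The hypothesis holds whenever $U(G)$ contains the modular group, which is the situation singled out in \cite[Sect.~5]{CGL24} and covers all three examples given there. The closest earlier statement is \cite[Lemma~5.2~c)]{CGL24}, which concerns symmetries mapping $H$ into its symplectic complement.

\medskip

In Section~\ref{sec:slices}, we express the crossing map in terms of slice maps. This recasts \cite[Thm.~4.1]{CGL24} without a crossability assumption, and gives $\CC_S=\Hh\oplus i\Hh$ also for unbounded $S$ (Prop.~\ref{prop:slices}).

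In Section~\ref{sec:two}, we prove the analytic result on which the main theorem depends. If a set of common endomorphisms of two standard subspaces is invariant under both modular groups, then the modular data of the two subspaces act on it in the same way (Thm.~\ref{thm:two}).

In Section~\ref{sec:symmetry}, we deduce the main theorem and show by example that its hypothesis cannot be omitted. We then determine $\Hh^U$ for representations of connected simple Lie groups in which the modular group is a nontrivial one-parameter subgroup (Cor.~\ref{cor:Lie}). For abelian $\CM$, we obtain a converse to the integral construction of \cite{CGL24}, together with the Yang--Baxter equation (Cor.~\ref{cor:abelian}). We also find to what extent a crossing symmetric operator determines its standard subspace (Cor.~\ref{cor:unique}).

In Section~\ref{sec:poincare}, we turn to spacetime symmetries, where crossability alone turns out to suffice. We extend \cite[Thm.~5.7~b)]{CGL24} to arbitrary mass spectra and multiplicities, massless particles included (Thm.~\ref{thm:2d}), and settle all higher dimensions (Thm.~\ref{thm:higher}). The outcome resembles the Coleman--Mandula theorem \cite{CM67} and the restrictions on scattering that Borchers, Buchholz and Schroer derived from temperate polarization-free generators \cite{BBS01}. Those results presuppose a scattering theory, whereas ours concern a single bounded operator.

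\begin{remark}\label{rem:notation}
We fix some notation; see \cite{Lon08,CL25} for background. Hilbert spaces are complex and separable, with scalar products linear on the right. A closed real subspace $H\subset\Hil$ is standard if $H\cap iH=\{0\}$ and $H+iH$ is dense. Its Tomita operator $S(h_1+ih_2)=h_1-ih_2$ satisfies
\[
 SJ=\Delta^{-1/2},\qquad S^*J=\Delta^{1/2},\qquad
 J\Delta^{it}=\Delta^{it}J,\qquad \Delta^{it}H=H.
\]
For unitary $u$, the modular data of $uH$ are $uJu^*$ and $u\Delta u^*$. On $\B(\Hil)$ we put
\[
 \sigma_t(A):=\Delta^{-it}A\Delta^{it},\qquad j(A):=JAJ,
\]
and we add the label $H$ when several subspaces occur. A vector is called entire if it lies in the domain of every power of $\Delta$. We write $\Strip_a=\{z\in\Cl:0<\operatorname{Im}z<a\}$, and $\Hardy^\infty(\Strip_a)$ for the bounded analytic functions on $\Strip_a$. Recall that weak, strong and norm analyticity coincide for bounded operator-valued functions.
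\end{remark}

\section{The crossing map in terms of slices}\label{sec:slices}

The set $\CE(H)$ is a weakly closed real algebra with $\CE(H)\cap i\CE(H)=\{0\}$. Hence the complex algebra $\CA(H):=\CE(H)+i\CE(H)$ carries the multiplicative antilinear involution
\[
 (V_1+iV_2)^\sharp:=V_1-iV_2,\qquad V_1,V_2\in\CE(H),
\]
which commutes with $\sigma_t$. The following description of it is known \cite[Lemma~A.1]{BT15} and goes back to Araki and Zsid\'o \cite{AZ05}. We include the short proof.

\begin{lemma}\label{lem:AZ}
For $A,B\in\B(\Hil)$, the following are equivalent.
\begin{enumerate}
\item $A\in\CA(H)$ and $A^\sharp=B$.
\item $\ip{S^*\xi}{AS\eta}=\ip{B\eta}{\xi}$ for all $\xi\in\dom S^*$, $\eta\in\dom S$.
\item $\ip{\Delta^{1/2}\xi}{A\Delta^{-1/2}\eta}=\ip{\xi}{j(B)\eta}$ for all $\xi$ in a core of $\Delta^{1/2}$ and all $\eta$ in a core of $\Delta^{-1/2}$.
\item The map $t\mapsto\sigma_t(A)$ has a bounded weakly continuous extension $z\mapsto\sigma_z(A)$ to $\overline{\Strip_{1/2}}$, analytic in $\Strip_{1/2}$, with $\sigma_{i/2}(A)=j(B)$.
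\end{enumerate}
In this case we have, for $t\in\Rl$, $z\in\overline{\Strip_{1/2}}$ and entire vectors $\xi,\eta$,
\begin{gather}
 \sigma_{t+i/2}(A)=\sigma_t(j(A^\sharp)),\qquad
 \|\sigma_z(A)\|\le\max\{\|A\|,\|A^\sharp\|\},\label{eq:bounds}\\
 \ip{\xi}{\sigma_z(A)\eta}=\ip{\Delta^{i\bar z}\xi}{A\Delta^{iz}\eta}.\label{eq:matrix}
\end{gather}
\end{lemma}

\begin{proof}
As $S$ is closed, b) says that $A$ preserves $\dom S$ and that $SAS=B$ on this domain. This clearly follows from a). Conversely, it implies that $(A+B)h=(1+S)Ah$ and $i(B-A)h=(1+S)(-iAh)$ lie in $H$ for $h\in H$, which gives a). Substituting $J\xi,J\eta$ for $\xi,\eta$ shows b) $\Leftrightarrow$ c).

For entire $\xi,\eta$, the right side of \eqref{eq:matrix} is entire in $z$, bounded on the strip, and equal to $\ip{\xi}{\sigma_t(A)\eta}$ at $z=t$. If c) holds, its value at $t+i/2$ is $\ip{\xi}{\sigma_t(j(B))\eta}$. The three lines theorem bounds it by $\max\{\|A\|,\|B\|\}\|\xi\|\|\eta\|$ on the strip. Since entire vectors are dense, we obtain d), \eqref{eq:bounds} and \eqref{eq:matrix}. If d) holds, then \eqref{eq:matrix} follows from uniqueness of analytic continuation, and $z=i/2$ gives c).
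\end{proof}

From now on we write operators on $\Hil\ot\Hil$ as $T=RF$. The \emph{slices} of $R$ are
\[
 R_\om:=(\om\ot\id)(R)\in\B(\Hil),\qquad \om\in\B(\Hil)_*.
\]
We put $\om^*(X):=\overline{\om(X^*)}$ and call $\om$ hermitian if $\om=\om^*$. For $\om=\ip{\psi}{\cdot\,\psi}$, the slice $R_\om$ is the operator $V_\psi(T)$ of \cite[Cor.~4.2]{CGL24}.

The operator $R$ commutes with $1\ot X$ if and only if all its slices commute with $X$. For unitary $u$, the operator $T$ commutes with $u\ot u$ if and only if $R$ does, and then
\begin{equation}\label{eq:cov}
 uR_\om u^*=R_{\om\circ\Ad u^*}.
\end{equation}

\begin{proposition}\label{prop:slices}
Let $R,\Rt\in\B(\Hil\ot\Hil)$.
\begin{enumerate}
\item $RF$ is $S$-crossable with $\Cross_S(RF)=(\Rt F)^*$ if and only if
\begin{equation}\label{eq:sharp}
 R_\om\in\CA(H),\qquad (R_\om)^\sharp=\Rt_{\om^*}
\end{equation}
for all $\om\in\B(\Hil)_*$. It suffices to check this on a total set of $\om$.
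\item $RF\in\Hh$ if and only if $R_\om\in\CE(H)$ for all hermitian $\om$.
\item $\CC_S=\Hh\oplus i\Hh$. In the notation of \textup{a)}, the two components of $RF$ in $\Hh$ are $\frac12(R+\Rt)F$ and $\frac1{2i}(R-\Rt)F$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) By Lemma~\ref{lem:AZ}, \eqref{eq:sharp} means $\ip{S^*\xi}{R_\om S\eta}=\ip{\Rt_{\om^*}\eta}{\xi}$. Both sides are linear and norm continuous in $\om$, so a total set suffices. For $\om=\ip{\varphi_2}{\cdot\,\psi_1}$ we have
\begin{align*}
 \ip{\varphi_2\ot S^*\psi_2}{RF(S\varphi_1\ot\psi_1)}&=\ip{S^*\psi_2}{R_\om S\varphi_1},\\
 \ip{\varphi_1\ot\varphi_2}{(\Rt F)^*(\psi_1\ot\psi_2)}&=\ip{\Rt_{\om^*}\varphi_1}{\psi_2}.
\end{align*}
These $\om$, with $\varphi_2\in\dom S^*$ and $\psi_1\in\dom S$, form a total set. Comparison with \eqref{eq:cross} proves a).

b) This is the case $\Rt=R$, since the hermitian functionals span $\B(\Hil)_*$.

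c) By a) and b), the two stated components lie in $\Hh$. The sum is direct because $\CE(H)\cap i\CE(H)=\{0\}$.
\end{proof}

\section{Common endomorphisms of two standard subspaces}\label{sec:two}

By the standard subspace version of Takesaki's theorem \cite{Lon08}, two standard subspaces $H,K$ have the same modular data on any subspace of $H\cap K$ that is invariant under both modular groups. The reason is uniqueness of the polar decomposition. We need the analogous statement with endomorphisms in place of vectors.

Lemma~\ref{lem:AZ} does provide a factorization $\sharp=j\circ\sigma_{i/2}$, of the kind studied in \cite{BN23} for general one-parameter groups. But $\B(\Hil)$ is not a Hilbert space, so we cannot recover $\sigma$ from $\sharp$ by taking an adjoint. Uniqueness nevertheless holds.

\begin{theorem}\label{thm:two}
Let $H,K\subset\Hil$ be standard subspaces, and let $\CV\subset\CE(H)\cap\CE(K)$ be a set invariant under $\sigma^H_t$ and $\sigma^K_t$ for all $t\in\Rl$. Then
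\[
 \sigma^H_t(V)=\sigma^K_t(V),\qquad j_H(V)=j_K(V),\qquad V\in\CV,\ t\in\Rl.
\]
\end{theorem}

We will show that $\sigma^H_z\sigma^K_{-z}$ is an analytic family of isometries between suitable Banach spaces, and then apply the following classical fact (cf.\ \cite{TW67,Har71}). Its proof is H.~Cartan's iteration argument.

\begin{lemma}\label{lem:cartan}
Let $\CX_1,\CX_2$ be complex Banach spaces, $\Omega\subset\Cl$ a connected open set, and $\Phi:\Omega\to\B(\CX_1,\CX_2)$ an analytic function whose values are surjective isometries. Then $\Phi$ is constant.
\end{lemma}

\begin{proof}
Let the closed disc of radius $\rho>0$ about $z_0$ lie in $\Omega$, and put $f(w):=\Phi(z_0)^{-1}\Phi(z_0+w)$. If $\Phi$ is not constant, then $f(w)=1+w^ka+O(w^{k+1})$ with $k\ge1$ and $a\ne0$. Thus $f(w)^n=1+nw^ka+O(w^{k+1})$. As $\|f(w)^n\|\le1$, Cauchy's estimate gives $n\rho^k\|a\|\le1$ for all $n$, a contradiction.
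\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $\sigma=\sigma^H$ and $\tau=\sigma^K$. We may replace $\CV$ by its $\sigma$-weakly closed real span. The space $\CD:=\CV+i\CV$ lies in $\CA(H)\cap\CA(K)$, and the involutions $\sharp$ of $H$ and $K$ agree on it. So $\sigma_z$ and $\tau_z$ are linear maps $\CD\to\B(\Hil)$ for $z\in\overline{\Strip_{1/2}}$, and \eqref{eq:bounds} gives
\begin{equation}\label{eq:upper}
 \|\sigma_{t+i/2}(A)\|=\|A^\sharp\|=\|\tau_{t+i/2}(A)\|,\qquad A\in\CD,\ t\in\Rl.
\end{equation}

\emph{Step 1: The Banach spaces.}
For $A\in\CD$ and $f\in L^1(\Rl)$, the $\sigma$-weak integral $\int f(s)\tau_s(A)\,ds$ lies in $\CD$, and its image under $\sharp$ is $\int\overline{f(s)}\tau_s(A^\sharp)\,ds$. Indeed, this holds for real $f$ and $A\in\CV$ because $\CV$ is closed and invariant, and it extends by linearity.

Let $g_n(s):=\sqrt{n/\pi}\,e^{-ns^2}$ and $A_n:=\int g_n(s)\tau_s(A)\,ds$. Then $A_n\to A$ weakly, and the $\tau$-orbit of $A_n$ has the entire extension
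\[
 \tau_w(A_n)=\int g_n(s-w)\tau_s(A)\,ds\in\CD,\qquad w\in\Cl.
\]
Let $\CD_\tau\subset\CD$ be the complex span of all these elements, and let $\CX_\tau$ be its norm closure. The maps $\tau_w$, $w\in\Cl$, form a group acting on $\CD_\tau$. For $B\in\CD_\tau$, both $\|\tau_w(B)\|$ and $\|\tau_w(B)^\sharp\|$ are bounded on horizontal strips of finite width.

Let $z$ lie in the open strip $\Strip_{1/2}$ and let $A\in\CD$. Then $s\mapsto\tau_{z+s}(A)$ is bounded and norm continuous, so
\begin{equation}\label{eq:normconv}
 \tau_z(A_n)=\int g_n(s)\tau_{z+s}(A)\,ds\longrightarrow\tau_z(A)
 \quad\text{in norm}.
\end{equation}
Hence $\CD_\tau\subset\tau_z(\CD)\subset\CX_\tau$, and $\tau_z(\CD)$ is dense in $\CX_\tau$. Exchanging $H$ and $K$, we obtain a Banach space $\CX_\sigma$ that contains $\sigma_z(\CD)$ as a dense subspace for every $z\in\Strip_{1/2}$.

\emph{Step 2: The isometries.}
For $B\in\CD_\tau$ and $z\in\overline{\Strip_{1/2}}$, define
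\[
 \Phi_B(z):=\sigma_z(\tau_{-z}(B)).
\]
This function is bounded by \eqref{eq:bounds} and Step~1. By \eqref{eq:matrix}, its matrix elements between $\Delta_H$-entire vectors are $\ip{\Delta_H^{i\bar z}\xi}{\tau_{-z}(B)\Delta_H^{iz}\eta}$, which are entire in $z$. So $\Phi_B$ is weakly continuous on the closed strip and analytic inside. Its norm is $\|B\|$ on the lower boundary. The same holds on the upper boundary, by \eqref{eq:upper} applied to $\tau_{-t-i/2}(B)$. The three lines theorem gives $\|\Phi_B(z)\|\le\|B\|$.

Now fix $z\in\Strip_{1/2}$ and $A\in\CD$. Taking $B=\tau_z(A_n)$, we get $\|\sigma_z(A_n)\|\le\|\tau_z(A_n)\|$. For $\Delta_H$-entire unit vectors $\xi,\eta$, equations \eqref{eq:matrix} and \eqref{eq:normconv} then yield
\[
 |\ip{\xi}{\sigma_z(A)\eta}|=\lim_n|\ip{\xi}{\sigma_z(A_n)\eta}|\le\|\tau_z(A)\|.
\]
Thus $\|\sigma_z(A)\|\le\|\tau_z(A)\|$. The hypotheses are symmetric in $H$ and $K$, so equality holds. By Step~1, the map $\tau_z(A)\mapsto\sigma_z(A)$ therefore extends to a surjective linear isometry
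\[
 \Phi(z):\CX_\tau\to\CX_\sigma,\qquad z\in\Strip_{1/2}.
\]
For $B\in\CD_\tau$, the choice $A=\tau_{-z}(B)$ shows $\Phi(z)B=\Phi_B(z)$.

\emph{Step 3: Conclusion.}
The function $z\mapsto\Phi(z)B$ is analytic for $B\in\CD_\tau$, and by uniform approximation for all $B\in\CX_\tau$. Hence $\Phi$ is analytic, and it is constant by Lemma~\ref{lem:cartan}. Letting $z\to0$ and using weak continuity, we find $\Phi(z)B=\Phi_B(0)=B$ for $B\in\CD_\tau$. So $\Phi(z)$ is the identity of $\CX_\tau$, that is,
\[
 \sigma_z(A)=\tau_z(A),\qquad A\in\CD,\ z\in\Strip_{1/2}.
\]
This persists on the closed strip by weak continuity. For $A=V\in\CV$, the values $z=t$ and $z=i/2$ give the two assertions.
\end{proof}

\section{Crossing symmetry and groups normalized by the modular group}\label{sec:symmetry}

Let $U$ be a unitary representation of an arbitrary group $G$ on $\Hil$ such that
\begin{equation}\label{eq:normal}
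 \Delta^{it}U(G)\Delta^{-it}=U(G),\qquad t\in\Rl.
\end{equation}
Let $\Gamma_0\subset U(G)$ be the group generated by the unitaries $\Delta^{-it}u\Delta^{it}u^*$, and let $\Gamma$ be generated by $\Gamma_0$ and the unitaries $JuJu^*$, where $u\in U(G)$. The algebras \eqref{eq:MN} are $\CM=\Gamma_0'$ and $\CN=\Gamma'$.

By definition, $\Gamma_0$ is the commutator subgroup of $U(G)$ with the modular group. Writing $u_t:=\sigma_t(u)\in U(G)$, we have
\[
 (J\Delta^{it})^{-1}u(J\Delta^{it})u^*=(Ju_tJu_t^*)(u_tu^*),
\]
so $\Gamma$ is the commutator subgroup of $U(G)$ with $\{\Delta^{it},J\Delta^{it}:t\in\Rl\}$. The commutator of two subgroups is normalized by both. Consequently $U(G)/\Gamma_0$ acts on $\CM$ and $\CN$ by conjugation, and $\CN$ is invariant under $\sigma_t$ and $j$.

\begin{theorem}\label{thm:main}
Let $H$ be a standard subspace and $U$ a unitary representation satisfying \eqref{eq:normal}.
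\begin{enumerate}
\item The common endomorphisms of the subspaces $U(g)H$ are
\[
 \bigcap_{g\in G}\CE(U(g)H)=\CE(H)\cap\CN.
\]
Their complex span is $\sigma$-weakly dense in $\CN$.
\item An operator $T=RF$ lies in $\Hh^U$ if and only if
\[
 R\in\CM\vot\CN,
\]
$R$ is fixed by the diagonal action of $U(G)/\Gamma_0$, and $R_\om\in\CE(H)$ for all hermitian $\om$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Call the left side $\CV$. The family $\{U(g)H\}_{g\in G}$ is permuted by $U(G)$. It is also permuted by the modular group, because $\Delta^{-it}uH=u_tH$. Thus $\CV$ is invariant under $\Ad u$ and $\sigma_t$, and hence under $\sigma_t^{uH}=\Ad u\circ\sigma_t\circ\Ad u^*$, for every $u\in U(G)$. Theorem~\ref{thm:two} with $K=uH$ shows that each $V\in\CV$ satisfies
\begin{equation}\label{eq:same}
 \sigma_t^{uH}(V)=\sigma_t(V),\qquad j_{uH}(V)=j(V),\qquad u\in U(G),\ t\in\Rl.
\end{equation}
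These equations say precisely that $V\in\CN$. Conversely, if $V\in\CE(H)$ satisfies \eqref{eq:same}, then condition d) of Lemma~\ref{lem:AZ}, with $A=B=V$, passes from $H$ to $uH$. Hence $V\in\CV$.

For the density statement, let $A\in\CN$ and let $g_n$ be the Gaussians used above. The operators $A_n=\int g_n(s)\sigma_s(A)\,ds$ converge $\sigma$-weakly to $A$ and have entire $\sigma$-orbits in $\CN$. By Lemma~\ref{lem:AZ}, they lie in $\CA(H)$, with $A_n^\sharp=j(\sigma_{i/2}(A_n))\in\CN$. So $A_n+A_n^\sharp$ and $i(A_n-A_n^\sharp)$ lie in $\CE(H)\cap\CN$.

b) Let $T\in\Hh^U$ and let $\om$ be hermitian. By \eqref{eq:cov} and Proposition~\ref{prop:slices}~b), we have $u^*R_\om u\in\CE(H)$ for all $u\in U(G)$. This means $R_\om\in\CV$, so $R_\om\in\CN$ by a). Hence $R$ commutes with $1\ot v$ for $v\in\Gamma$. For $v\in\Gamma_0$ it also commutes with $v\ot v$, and therefore with $v\ot1$. The commutation theorem for tensor products gives $R\in\CM\vot\CN$.

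For $R\in\CM\vot\CN$, the other two conditions express $U$-invariance and, by Proposition~\ref{prop:slices}~b), crossing symmetry.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item By \eqref{eq:same}, the residual group $U(G)/\Gamma_0$ commutes with $\sigma_t$ and $j$ on $\CN$. It thus acts like a gauge group. If $U(G)$ consists of gauge symmetries to begin with, i.e.\ $U(g)H=H$, then $\CM=\CN=\B(\Hil)$ and we are back at Proposition~\ref{prop:slices}.
\item The twists in \cite{CL23} are assumed to be \emph{compatible} with $H$, meaning that they commute with $\Delta^{it}\ot\Delta^{it}$. For compatible $T\in\Hh$, the group of \emph{all} unitaries $u$ with $[T,u\ot u]=0$ satisfies \eqref{eq:normal}. So the theorem applies to every symmetry of such a $T$.
\end{enumerate}
\end{remark}

\begin{example}
Let $(U,H)$ be a standard pair, so that $U(x)=e^{ixP}$ with $P>0$ and $U(x)H\subset H$ for $x\ge0$. Borchers' theorem \cite{Bor92,Lon08} states that $\sigma_t(U(x))=U(e^{2\pi t}x)$ and $j(U(x))=U(-x)$. Thus $\CM=\CN=U(\Rl)'$. By part a), a bounded operator preserving all the subspaces $U(x)H$ automatically commutes with the translations. It is therefore an endomorphism of the type studied by Longo and Witten \cite{LW11}. By part b), $R_\om$ is of this type for every translation invariant $RF\in\Hh$ and every hermitian $\om$.
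\end{example}

For Lie groups, $\CM$ can be read off from the Lie algebra. The related question for vectors, concerning $\bigcap_gU(g)H$, is studied in \cite{MN24}.

\begin{corollary}\label{cor:Lie}
Let $U$ be a strongly continuous unitary representation of a connected Lie group $G$, with $\Delta^{it}=U(\exp tY)$ for some $Y\in\mathfrak g$. Let $G_Y$ be the connected subgroup whose Lie algebra is the ideal generated by $[Y,\mathfrak g]$. Then $\CM=U(G_Y)'$.

If $G_Y=G$, for instance if $\mathfrak g$ is simple and $Y\neq0$, then
\[
 \Hh^U=\{RF: R\in U(G)'\vot U(G)',\ j(R_\om)=R_\om\text{ for all hermitian }\om\}.
\]
If in addition $U$ is irreducible, then $\Hh^U=\Rl F$.
\end{corollary}

\begin{proof}
The elements $\exp tY$ are central modulo $\overline{G_Y}$. So $\Gamma_0\subset U(\overline{G_Y})$, and $U(G_Y)'\subset\CM$. Conversely, $L:=\{g\in G:U(g)\in\CM'\}$ is a closed normal subgroup modulo which all $\exp tY$ are central. Its Lie algebra is an ideal containing $[Y,\mathfrak g]$. Hence $G_Y\subset L$, and $\CM\subset U(G_Y)'$.

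An operator $V\in U(G)'$ is fixed by $\sigma_t$. By Lemma~\ref{lem:AZ}, it lies in $\CE(H)$ if and only if $j(V)=V$. The remaining claims now follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:slices}~b).
\end{proof}

In \cite[Prop.~4.6]{CGL24}, crossing symmetric operators are built by integrating endomorphisms against a spectral measure. The next result gives a converse. It also explains the observation, made at the end of \cite[Sect.~5]{CGL24}, that the Poincar\'e invariant solutions found there are braided.

\begin{corollary}\label{cor:abelian}
Assume \eqref{eq:normal}, and suppose that $\CM$ is abelian. Let $E$ be a spectral measure on $\Rl$ generating $\CM$. Then every $T\in\Hh^U$ has the form
\[
 T=\Big(\int dE_\la\ot V(\la)\Big)F
\]
with a bounded weakly measurable function $V:\Rl\to\CE(H)\cap\CN$. Moreover, $T$ satisfies the Yang--Baxter equation.
\end{corollary}

\begin{proof}
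Let $\nu$ be a probability measure with the same null sets as $E$. Since $\CM\vot\CN\cong L^\infty(\nu;\CN)$, we have $R=\int dE_\la\ot V(\la)$ with $V(\la)\in\CN$. For real $k\in L^1(\nu)$, the integral $\int kV\,d\nu$ is a slice of $R$ by a hermitian functional, so it lies in $\CE(H)$. Membership of an operator $X$ in $\CE(H)$ is expressed by countably many equations $\operatorname{Im}\ip{h'}{Xh}=0$, with $h\in H$ and $h'$ in the symplectic complement. It follows that $V(\la)\in\CE(H)$ outside a null set, on which we redefine $V$ to be zero.

In leg notation, the two sides of the Yang--Baxter equation are
\begin{align*}
 (T\ot1)(1\ot T)(T\ot1)&=R_{12}R_{13}R_{23}F_{13},\\
 (1\ot T)(T\ot1)(1\ot T)&=R_{23}R_{13}R_{12}F_{13}.
\end{align*}
They agree because all $R_{kl}$ lie in the abelian algebra $\CM\vot\CM\vot\CM$.
\end{proof}

One may also fix the operator and vary the standard subspace.

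\begin{corollary}\label{cor:unique}
Let $T=RF$ be compatible and crossing symmetric for $H$. Let $K$ be another standard subspace, and put $c_t:=\Delta_H^{-it}\Delta_K^{it}$. Then $T$ is compatible and crossing symmetric for $K$ if and only if $R$ commutes with
\[
 c_t\ot1,\qquad 1\ot c_t,\qquad 1\ot J_HJ_K,\qquad t\in\Rl.
\]
If the slices of $R$ generate $\B(\Hil)$ as a von Neumann algebra, this happens if and only if $K=\la H$ with $|\la|=1$.
\end{corollary}

\begin{proof}
Suppose $T$ has both properties for $K$. By \eqref{eq:cov} and Proposition~\ref{prop:slices}, Theorem~\ref{thm:two} applies to $\CV=\{R_\om:\om=\om^*\}$. So $R$ commutes with $1\ot c_t$ and $1\ot J_HJ_K$. It commutes with $c_t\ot c_t$, hence also with $c_t\ot1$. Conversely, these commutation relations give compatibility with $K$, and they give $\CV\subset\CE(K)$ by Lemma~\ref{lem:AZ}~d).

If the slices generate $\B(\Hil)$, the relations say that the unitaries $c_t$ and $J_HJ_K$ are scalars. In that case $c_t$ is real, because $J_K$ commutes with both $\Delta_H^{it}$ and $\Delta_K^{it}$. By continuity $c_t=1$. Writing $J_K=\la^2J_H$, we get $S_K=\la^2S_H=S_{\la H}$. The converse is clear.
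\end{proof}

Finally, we show that \eqref{eq:normal} cannot be dropped.

\begin{example}
Let $v_1,v_2\in\Cl^2$ be unit vectors with $0<\ip{v_1}{v_2}<1$, and let $G=\mathbb Z_2$ act by the unitary $u$ exchanging them. Put
\[
 H:=\Rl v_1+\Rl e^{i\pi/4}v_2,\qquad Vv_1:=v_1,\qquad Vv_2:=-v_2.
\]
Then $V\in\CE(H)$ and $uVu^*=-V$. So $V\in\CE(H)\cap\CE(uH)$, and $((V+V^*)\ot V)F$ is a nonzero element of $\Hh^U$. The conclusion of either part of Theorem~\ref{thm:main} would give $V\in\CN$. As $V$ is not normal, this forces $\CN=\B(\Cl^2)$, and hence $uH=\la H$ as in the preceding proof. But $uH=\Rl e^{i\pi/4}v_1+\Rl v_2$, so we would need both $\la^2=i$ and $\la^2=-i$.
\end{example}

\section{Crossable operators and Poincar\'e symmetry}\label{sec:poincare}

The inclusion $R\in\CM\vot\CN$ can fail for invariant operators that are merely crossable. In finite dimensions, for example, $T=1$ is crossable and invariant under every unitary. Crossability does suffice for one-parameter groups that are rescaled by the modular group. Let $W$ be a strongly continuous unitary one-parameter group with
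\begin{equation}\label{eq:scale}
 \sigma_t(W(s))=W(e^{\kappa t}s),\qquad s,t\in\Rl,
\end{equation}
for some real $\kappa\ne0$, and write $\beta_s:=\Ad W(s)$. The generator of $W$ need not be positive.

\begin{lemma}\label{lem:scale}
Suppose that $\beta_s(A)\in\CA(H)$ for all $s\in\Rl$, and that $\sup_s\|\beta_s(A)^\sharp\|<\infty$. Then $A$ commutes with $W$.
\end{lemma}

\begin{proof}
Let $f$ be a Schwartz function whose Fourier transform vanishes on some interval $[-\varepsilon,\varepsilon]$, $\varepsilon>0$, and put $A_f:=\int f(s)\beta_s(A)\,ds$. By Lemma~\ref{lem:AZ}~b) and the hypothesis, the form $\ip{S^*\xi}{A_fS\eta}$ is bounded. The same criterion then gives $A_f\in\CA(H)$.

Let $\xi,\eta$ have spectral support in $[-L,L]$ for the generator of $W$. By \eqref{eq:scale},
\[
 \ip{\xi}{\sigma_t(A_f)\eta}=\int f(s)\,\phi_t(e^{\kappa t}s)\,ds,
 \qquad
 \phi_t(s):=\ip{W(-s)\xi}{\sigma_t(A)W(-s)\eta}.
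\]
The function $\phi_t$ is bounded on $\Rl$ and extends to an entire function of exponential type at most $2L$. By the Paley--Wiener theorem, its Fourier transform is supported in $[-2L,2L]$. So the integral vanishes whenever $2Le^{\kappa t}<\varepsilon$, which holds on a half-line of $t$. By Lemma~\ref{lem:AZ}~d) and the reflection principle, it vanishes for all $t$. Taking $t=0$ and letting $L$ grow, we get $A_f=0$.

Thus every matrix element of $s\mapsto\beta_s(A)$ has Fourier transform supported at the origin. It is a bounded polynomial, hence constant.
\end{proof}

\begin{proposition}\label{prop:scale}
Let $T=RF$ be $S$-crossable and let $W$ satisfy \eqref{eq:scale}.
\begin{enumerate}
\item If $T$ is $W$-invariant, then $R$ commutes with $W(s)\ot1$ and $1\ot W(s)$ for all $s$.
\item Suppose $W(s)H\subset H$ for $s\ge0$. If $T$ commutes with $W(a)\ot W(a)$ for a single $a>0$, then $R$ commutes with $1\ot W(s)$ for all $s$.
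\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:slices}, every slice lies in $\CA(H)$, and $\|(R_\om)^\sharp\|\le\|\Cross_S(T)\|\|\om\|$.

a) By \eqref{eq:cov}, $\beta_s(R_\om)$ is a slice by a functional of norm $\|\om\|$. So Lemma~\ref{lem:scale} applies to $R_\om$, and $R$ commutes with $1\ot W(s)$. Invariance gives the statement for $W(s)\ot1$.

b) Write $s=na-y$ with $n\in\mathbb Z$ and $0\le y<a$. Then
\[
 \beta_s(W(a)R_\om)=W(a-y)\,\beta_{na}(R_\om)\,W(y).
\]
The outer factors are unitaries in $\CE(H)$, and the middle factor is a slice by a functional of norm $\|\om\|$. Since $\sharp$ is multiplicative, Lemma~\ref{lem:scale} applies to $W(a)R_\om$. Hence $R_\om$ commutes with $W$.
\end{proof}

We first apply this in two spacetime dimensions. Let $U(x,\la)$ be a strongly continuous positive energy representation of the Poincar\'e group $\Rl^2\rtimes\Rl$, with no nonzero translation invariant vector. Let $H$ be a standard subspace with
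\begin{equation}\label{eq:BW}
 \Delta^{it}=U(0,2\pi t),\qquad JU(x,0)J=U(-x,0).
\end{equation}

Such data have a familiar normal form. The lightlike momenta $P_\pm\ge0$ can be written uniquely as $P_\pm=e^{\pm\Theta}M_\pm$, where $\Theta,M_\pm$ are Borel functions of $(P_+,P_-)$ and $(M_+,M_-)$ takes values in
\[
 \{(m,m):m>0\}\cup\{(1,0),(0,1)\}.
\]
The last two points label the two massless orbits. The boosts shift $\Theta$ and commute with $M_\pm$. By the Stone--von Neumann theorem we may therefore take $\Hil=L^2(\Rl,d\te)\ot\Kil$, with $M_\pm$ acting on $\Kil$ and
\[
 (U(x,\la)\psi)(\te)=e^{ix_+e^{\te}M_+}e^{ix_-e^{-\te}M_-}\psi(\te-\la)
\]
in light cone coordinates $x_\pm$. Since $J$ commutes with $P_\pm$ and with the boosts, it has the form $(J\psi)(\te)=\overline{\psi(\te)}$ for a conjugation $a\mapsto\bar a$ of $\Kil$ commuting with $M_\pm$.

Let $\CQ\subset\B(\Kil)$ be the commutant of the spectral projections of $M_+$ and $M_-$. For a bounded weakly measurable function $r:\Rl\to\CQ\vot\CQ$, define
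\[
 (T_r\Psi)(\te_1,\te_2):=r(\te_2-\te_1)\,(F\Psi)(\te_1,\te_2),
 \qquad
 r^{ab}_{cd}(\te):=\ip{a\ot b}{r(\te)(c\ot d)},
\]
where $\Psi\in L^2(\Rl^2;\Kil\ot\Kil)$ and $a,b,c,d\in\Kil$.

\begin{theorem}\label{thm:2d}
Let $U$ be a positive energy representation of the two-dimensional Poincar\'e group without nonzero translation invariant vectors, and let $H$ satisfy \eqref{eq:BW}.
\begin{enumerate}
\item $\Hh^U$ consists precisely of the operators $T_r$, $r\in L^\infty(\Rl;\CQ\vot\CQ)$, such that for all $a,b,c,d\in\Kil$ the function $r^{ab}_{cd}$ is the lower boundary value of an element of $\Hardy^\infty(\Strip_\pi)$ with
\begin{equation}\label{eq:rcross}
 r^{ab}_{cd}(\te+i\pi)=\overline{r^{c\bar b}_{a\bar d}(\te)}
 \qquad\text{for almost all }\te\in\Rl.
\end{equation}
\item The $U$-invariant $S$-crossable operators form the space $\Hh^U\oplus i\Hh^U$.
\end{enumerate}
\end{theorem}

\begin{proof}
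Let $T=RF$ be invariant and crossable. Here $\Gamma_0=U(\Rl^2)$, so $\CM=L^\infty(\Rl)\vot\CQ$. The two groups of lightlike translations satisfy \eqref{eq:scale} with $\kappa=\pm2\pi$. Proposition~\ref{prop:scale}~a) gives
\[
 R\in\CM\vot\CM=L^\infty(\Rl^2;\CQ\vot\CQ).
\]
Boost invariance then says that $R$ depends only on $\te_2-\te_1$. So $T=T_r$ for some $r$. Conversely, every $T_r$ is invariant.

a) It remains to decide when $T_r=RF$ is crossing symmetric. Take $f_1,f_2,g_1,g_2\in L^2(\Rl)$, and put
\begin{gather*}
 \om:=\ip{f_1\ot a}{\cdot\,(g_1\ot c)},\qquad \xi:=f_2\ot b,\qquad \eta:=g_2\ot d,\\
 k(\te):=\int(\overline{f_1}g_1)(\te')\,(\overline{f_2}g_2)(\te'+\te)\,d\te'.
\end{gather*}
Then $k\in L^1(\Rl)$. As $\sigma_t$ shifts the argument of a multiplication operator by $2\pi t$, we have
\begin{align}
 \ip{\xi}{\sigma_t(R_\om)\eta}&=\int k(\te)\,r^{ab}_{cd}(\te+2\pi t)\,d\te,\label{eq:low}\\
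 \ip{\xi}{\sigma_t(j(R_{\om^*}))\eta}&=\int k(\te)\,\overline{r^{c\bar b}_{a\bar d}(\te+2\pi t)}\,d\te.\label{eq:up}
\end{align}

Suppose $T_r\in\Hh$. By \eqref{eq:sharp} and \eqref{eq:bounds}, the right sides of \eqref{eq:low} and \eqref{eq:up}, as functions of $2\pi t$, are the lower and upper boundary values of an element of $\Hardy^\infty(\Strip_\pi)$. Choose $f_1=g_1=f_2=g_2$ of norm one, with support shrinking to $\{0\}$. Then $k$ is an approximate identity, and the two boundary functions converge weak* to $r^{ab}_{cd}$ and $\overline{r^{c\bar b}_{a\bar d}}$. The pairs of boundary values of $\Hardy^\infty(\Strip_\pi)$ form a weak* closed subspace of $L^\infty(\Rl)\oplus L^\infty(\Rl)$, as one sees by mapping the strip conformally to the disc. This proves the stated condition.

Conversely, assume this condition. Then the right side of \eqref{eq:low} extends to a function that is continuous on $\overline{\Strip_{1/2}}$ and analytic inside, and whose value at $t+i/2$ is \eqref{eq:up}. If $f_2,g_2$ have compactly supported Fourier transforms, then $\xi,\eta$ are entire, and evaluation at $i/2$ gives
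\[
 \ip{\Delta^{1/2}\xi}{R_\om\Delta^{-1/2}\eta}=\ip{\xi}{j(R_{\om^*})\eta}.
\]
Such vectors span a core for $\Delta^{\pm1/2}$. By Lemma~\ref{lem:AZ}, $R_\om\in\CA(H)$ and $(R_\om)^\sharp=R_{\om^*}$. The functionals $\om$ considered form a total set, so $T_r\in\Hh$ by Proposition~\ref{prop:slices}~a).

b) Let $T=RF$ be invariant with $\Cross_S(T)=(\Rt F)^*$. By Proposition~\ref{prop:slices}~c), it suffices to show that $\Rt$ is invariant. By \eqref{eq:sharp}, the map $R\mapsto\Rt$ commutes with $\Ad(v\ot\Delta^{it})$ for every unitary $v$ and every $t$. Hence $\Rt$ commutes with $U(x,0)\ot1$ and with the diagonal boosts. The von Neumann algebra $\CM$ is invariant under $\sigma_t$ and $j$, so by analytic continuation it contains $\Rt_{\om^*}=j(\sigma_{i/2}(R_\om))$. Therefore $\Rt$ also commutes with $1\ot U(x,0)$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item For $\Kil=\Cl$ and $M_\pm=m>0$, we recover the classification in \cite[Thm.~5.7~b)]{CGL24}. We do not extend part a) of that theorem, which concerns $J$-crossable operators.
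\item For $\Kil=\Cl$ and $(M_+,M_-)=(1,0)$, we have the irreducible standard pair. The commutant of $U\ot U$ is now a type I$_\infty$ factor, since the total momentum can be shared in any ratio. Still, $\Hh^U$ consists only of the operators $T_\varphi$ constructed in \cite[Ex.~4.4]{CGL24}.
\item For several masses, the condition $r(\te)\in\CQ\vot\CQ$ excludes both changes of mass and reflection between unequal masses. It corresponds to the mass condition that is postulated in \cite{LS14}. If $U$ is multiplicity free, then $\CM$ is abelian, and every $T\in\Hh^U$ solves the Yang--Baxter equation by Corollary~\ref{cor:abelian}.
\end{enumerate}
\end{remark}

In higher dimensions, no dependence on the momenta survives.

\begin{theorem}\label{thm:higher}
Let $U$ be a strongly continuous unitary representation of a connected Lie group $G$, with $\Delta^{it}=U(\exp tY)$. Assume that $\mathfrak g$ is generated by eigenvectors of $\ad Y$ with nonzero real eigenvalues. This holds in each of the following cases:
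\begin{enumerate}
\item $G$ is a covering of the connected Poincar\'e group in spacetime dimension $D\ge3$, and $Y$ is a nonzero multiple of a boost generator.
\item $\mathfrak g$ is simple, and $\ad Y\neq0$ is diagonalizable over $\Rl$.
\end{enumerate}
Then $T=RF$ is $U$-invariant and $S$-crossable if and only if
\[
 R\in U(G)'\vot U(G)'
\]
and $T$ is $J$-crossable. In that case $\Cross_S(T)=\Cross_J(T)$. In particular, for irreducible $U$, the invariant crossable operators are $\Cl F$, and $\Hh^U=\Rl F$.
\end{theorem}

\begin{proof}
In case a), let $p_\mu$ and $L_{\mu\nu}$ be the translation and Lorentz generators, with $Y$ proportional to $L_{01}$. The elements $p_0\pm p_1$ and $L_{0k}\pm L_{1k}$, $2\le k\le D-1$, are eigenvectors of $\ad Y$ with nonzero real eigenvalues. Up to sign, the remaining generators $L_{01}$, $L_{kl}$ and $p_k$ are $[L_{0k},L_{1k}]$, $[L_{0k},L_{0l}]$ and $[L_{0k},p_0]$. In case b), the subalgebra generated by the eigenvectors with nonzero eigenvalue is normalized by $\ker\ad Y$. It is thus a nonzero ideal, and equals $\mathfrak g$.

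Let $T$ be invariant and $S$-crossable. If $[Y,X]=\mu X$ with $\mu\neq0$, then $W(s)=U(\exp sX)$ satisfies \eqref{eq:scale} with $\kappa=-\mu$. Consider the closed subgroup of those $g\in G$ for which $R$ commutes with $1\ot U(g)$. By Proposition~\ref{prop:scale}~a), its Lie algebra contains all such $X$, so it is all of $G$. By invariance, $R$ also commutes with $U(G)\ot1$. Hence $R\in U(G)'\vot U(G)'$.

Now let $R$ be any element of this algebra. Then $RF$ is invariant, and every slice of $R$ is fixed by $\sigma_t$. By Lemma~\ref{lem:AZ}, $R_\om\in\CA(H)$ with $(R_\om)^\sharp=j(R_\om)$. The same formula holds for the standard subspace $\ker(J-1)$, whose Tomita operator is $J$. So the criterion \eqref{eq:sharp} is the same for $S$ and for $J$. The last claim follows from Schur's lemma and $\Cross_S(F)=F$.
\end{proof}

Case a) includes all masses and spins, with arbitrary multiplicities. Case b) includes the M\"obius, de Sitter and conformal groups with their usual modular generators.

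We conclude with a consequence for twisted Araki--Woods algebras. For a compatible twist $T=T^*$, $\|T\|\le1$, the Fock vacuum is cyclic and separating for the $T$-twisted algebra of $H$ exactly when $T$ is crossing symmetric and solves the Yang--Baxter equation \cite{CL23}. For an irreducible representation as in Theorem~\ref{thm:higher}, the invariant twists with this property are therefore exactly $qF$, $-1\le q\le1$. Any other choice requires a reducible representation or a smaller symmetry group.

\end{document}
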